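\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RCD}{\texttt{RCD}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{First Betti number rigidity and the sharp orbit growth gap of noncompact \texttt{RCD}(0,$N$) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
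Let $X$ be a noncompact \texttt{RCD}(0,$N$) space, where $N\geq2$ is real. We determine the optimal number $\delta(N)$ such that uniform orbit growth of order greater than $\delta(N)$ forces $\pi_1(X)$ to be virtually $\Z^k$ with $k\geq N-2$, and the universal cover to split off $\R^k$. For $N>3$ one has $\delta(N)<N-2$; for instance, $\delta(4)=4/3$. It follows that first Betti number rigidity holds in the whole range $b_1(X)\geq N-2$. In particular, Ye's conjecture on the maximal first Betti number for noninteger $N$ is true.
\end{abstract}

\section{Introduction}

In this paper $N\geq 2$ is a real number, $[N]$ is its integer part, and all reference measures have full support. An $\RCD(0,N)$ space $X$ has a simply connected universal cover $\tilde X$, which is again $\RCD(0,N)$ (\cite{MW},\cite{Wang}). We write $\Gamma=\pi_1(X)$ for the deck group and $b_1(X)=\dim H_1(X;\mathbb Q)$. When $X$ is noncompact, an infinite $\Gamma$ need not produce a line in $\tilde X$ (\cite{Nab},\cite{BB}). We study how large $\Gamma$ must be in order to force a splitting.

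Our starting point is the following theorem of Ye, whose Riemannian case is in \cite{Ye1}.

\begin{theorem}[\cite{Ye2}]\label{recall}
A noncompact $\RCD(0,N)$ space $X$ has $b_1(X)\leq[N]-1$. For integer $N$, equality holds exactly when $X$ is a flat $N$-manifold with soul $T^{N-1}$ or a flat product $[0,\infty)\times T^{N-1}$, with a multiple of the volume measure.
\end{theorem}

Ye conjectured in \cite{Ye2} that the metric rigidity persists for noninteger $N$. For the next value of the rank, Anderson \cite{And} proved that an open $n$-manifold with $\mathrm{Ric}>0$ has no $\Z^{n-2}$ in its fundamental group. Recently Cucinotta, Magnabosco and Semola \cite{CMS} proved that if $(X,d,\mathcal H^n)$ is a noncollapsed $\RCD(0,n)$ space and $\Z^{n-2}\subset\Gamma$, then $\tilde X$ splits off $\R^{n-2}$. See \cite{CMS} also for independent work of H.~Huang and X.-T.~Huang. On the side of orbit growth, Pan and Ye \cite{PY} proved that an $n$-manifold with $\mathrm{Ric}\geq0$ is flat if its universal cover has Euclidean volume growth and $\Gamma$ has stable orbit growth of order $>n-2$.

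We show that rigidity begins strictly below $N-2$, and we find the exact threshold. For a group $G$ of isometries of a pointed space $(Y,y)$, put $G(r)=\{g\in G:d(y,gy)\leq r\}$.

\begin{definition}
We say that $\Gamma$ has uniform orbit growth of order $\geq\nu$ if, for a base point $\tilde x\in\tilde X$ and some $c>0$,
\begin{equation}\label{uniform}
\#\Gamma(R)\geq c\,(R/r)^{\nu}\,\#\Gamma(r)\qquad\text{for all }R\geq r\geq1.
\end{equation}
\end{definition}

This holds when $\#\Gamma(r)\asymp r^\nu$, which is the stable orbit growth of \cite{PY}. We will see that it also holds whenever $b_1(X)\geq\nu$.

Put $\delta(N)=0$ for $N\leq3$. For $N>3$ put
\begin{equation}\label{kasner}
\delta(N)=k+s,\quad\text{where}\quad k=\lceil N\rceil-3,\quad s>0,\quad \frac{s^2}{k}+\frac{(1+s)^2}{N-1-k}=1.
\end{equation}
Then $\delta(N)<N-2$ for all $N>2$. For example $\delta(4)=\frac43$, $\delta(5)=\frac{3+\sqrt3}2$, and $n-2-\delta(n)\to2-\sqrt2$ as the integer $n$ tends to infinity. Here is our main result.

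\begin{theorem}\label{gap}
Let $(X,d,\m)$ be a noncompact $\RCD(0,N)$ space. Suppose that $\Gamma$ has uniform orbit growth of order $\geq\nu$ for some $\nu>\delta(N)$. Then $\Gamma$ contains $\Z^k$ with finite index, where $N-2\leq k\leq N-1$, and
\[
\tilde X\cong\R^k\times Z
\]
as metric measure spaces, with $Z$ a noncompact $\RCD(0,N-k)$ space. The group $\Gamma$ preserves this splitting and acts properly and cocompactly on $\R^k$. In particular $\#\Gamma(r)\asymp r^k$.
\end{theorem}

\begin{remark}\label{optimal}
The constant is optimal. For every $N>3$ there is a noncompact $\RCD(0,N)$ space with $\#\Gamma(r)\asymp r^{\delta(N)}$. For integer $N$ it can be taken to be an open $N$-manifold with $\mathrm{Ric}>0$ (see the Appendix). For instance, on an open $4$-manifold with $\mathrm{Ric}\geq0$, a stable orbit growth order is $3$, $2$, or at most $4/3$, and $4/3$ occurs.
\end{remark}

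Theorem \ref{gap} assumes neither noncollapsing nor finite generation. It gives the following extension of Theorem \ref{recall}.

\begin{theorem}\label{betti}
Let $(X,d,\m)$ be a noncompact $\RCD(0,N)$ space.

(1) If $b_1(X)\geq\max\{1,N-2\}$, then the conclusion of Theorem \ref{gap} holds, with $k\geq b_1(X)$.

(2) $b_1(X)=[N]-1$ if and only if $X$ is a flat $[N]$-manifold with soul $T^{[N]-1}$ and $\m$ is a multiple of the volume, or $X$ is a flat product $[0,\infty)\times T^{[N]-1}$ and $\m=f^{N-[N]}\mathcal L^1\otimes\mathrm{vol}$ with $f$ positive and concave on $(0,\infty)$.
\end{theorem}

Part (2) is Ye's conjecture, with the dimension of the flat model read as $[N]$. The range in (1) cannot be enlarged: for each integer $1\leq b<N-2$, the Appendix gives an example with $b_1(X)=b$ and no line in $\tilde X$.

The proof of Theorem \ref{gap} rests on an orbit growth bound that needs no uniformity. Let $0\leq k\leq N-1$ be an integer. If $k=0$ or $k\geq N-2$, put $\delta_k(N)=k$. Otherwise put $\delta_k(N)=k+s$, where $s$ is the largest number for which
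\begin{equation}\label{ellipse}
\frac{s^2}{k}+\frac{(\beta+s)^2}{N-1-k}\leq\beta
\end{equation}
has a solution $\beta\geq1$.

\begin{theorem}\label{bound}
If $X$ is a noncompact $\RCD(0,N)$ space of essential dimension $n$, then
\[
\limsup_{r\to\infty}\frac{\log\#\Gamma(r)}{\log r}\leq\delta_{n-1}(N).
\]
Equality is attained for every $N$ and every integer $2\leq n\leq N$.
\end{theorem}

The closest earlier estimate is due to Navarro, Pan and Zhu \cite{NPZ2}. They bound the Hausdorff dimension of an $\R$-orbit in an $\RCD(0,N)$ space whose quotient by a nilpotent group is a ray.

Our key estimate, Proposition \ref{key}, allows any quotient. We prove it by following the heat kernel on a blow-down that is typical for a scaling-invariant measure. The entropy computation is the classical one (cf.\ \cite{Ni}), and the use of invariant measures is borrowed from the scenery flow of fractal geometry (cf.\ \cite{Hoch}). As in \cite{CMS}, we first split the blow-downs and then the space itself. For the second step we use a capacity estimate in place of the slicing theorem, and this works for collapsed spaces too.

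We do not know whether (\ref{uniform}) can be replaced in Theorem \ref{gap} by $\#\Gamma(r_i)\geq r_i^\nu$ along a sequence $r_i\to\infty$. Under that assumption we only obtain the splitting of one blow-down (Remark \ref{last}).

\section{Preliminaries}

We collect here the known results that we use. Let $(Y,d,\m)$ be an $\RCD(0,N)$ space. The letters $c,C$ denote positive constants which may change from line to line.

\paragraph{1} $Y$ has an essential dimension $n=\dim Y\leq N$ (\cite{MN},\cite{BS}), which is also the rank of its tangent module. At almost every $x$, the only measured tangent cone is $\R^n$, and the density
\[
\theta_Y(x)=\lim_{r\to0}r^{-n}\m(B_r(x))
\]
exists in $(0,\infty)$ \cite{AHT}. For a Lipschitz function $f$ and almost every $x$, the blow-ups of $f$ at $x$ are linear with slope $|\nabla f|(x)=\operatorname{lip}f(x)$ \cite{Ch}. The essential dimension is lower semicontinuous under pointed measured Gromov--Hausdorff convergence \cite{Ki}. If $Y$ is noncompact and $\dim Y=1$, then $Y$ is $\R$ or $[0,\infty)$ with $\m=f^{N-1}\mathcal L^1$ and $f$ concave (\cite{KL}; this holds for all $N\geq1$).

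\paragraph{2} By the splitting theorem \cite{Gi1}, $Y\cong\R^l\times Z$, where $Z$ contains no line and is a point or an $\RCD(0,N-l)$ space with $N-l\geq1$. Every isometry of $Y$ is a product of isometries of these two factors (\cite{Ye2}, Proposition 1). Harmonic functions $u_1,\dots,u_k$ with $\langle\nabla u_a,\nabla u_b\rangle=\delta_{ab}$ are the coordinates of an $\R^k$-factor (\cite{Gi1},\cite{ABS}).

\paragraph{3} We use the calculus of \cite{Gi2}. A test function is a bounded Lipschitz $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$. There are test cutoff functions, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $R|\nabla\psi|+R^2|\Delta\psi|\leq C$ \cite{MN}. So the calculus applies to functions that are locally test functions. For these, Han's inequality \cite{Han1}
\begin{equation}\label{bochner}
\tfrac12\Delta|\nabla u|^2-\langle\nabla u,\nabla\Delta u\rangle\geq|\Hess u|^2+\frac{(\Delta u-\tr\Hess u)^2}{N-n}
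\end{equation}
holds weakly. \emph{Here and below, a fraction with zero denominator is omitted, and its numerator is asserted to vanish.}

Harmonic functions are locally Lipschitz \cite{Ji}. For them, (\ref{bochner}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{kato}
\tfrac12\Delta|\nabla u|^2\geq\tfrac{N}{N-1}|\Hess u|_{\mathrm{op}}^2.
\end{equation}
We also use the Poincar\'e inequality and the mean value inequality for nonnegative subharmonic functions.

\paragraph{4} Almost every pair $(x,z)$ is joined by a unique geodesic $\gamma=\gamma_{xz}:[0,1]\to Y$. Write $d_x=d(x,\cdot)$ and $\dot\gamma_t=d(x,z)\nabla d_x(\gamma_t)$. Let $u$ be a test function. By the second order differentiation formula (\cite{GT}; \cite{Deng}, Section 3, in particular Proposition 3.23), for almost every $(x,z)$ the function $u\circ\gamma$ is in $W^{2,1}$, its derivatives are $\langle\nabla u,\dot\gamma\rangle$ and $\Hess u(\dot\gamma,\dot\gamma)$, and
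\begin{equation}\label{second}
\tfrac12\langle\nabla u,\nabla d_z^2\rangle(x)+\tfrac12\langle\nabla u,\nabla d_x^2\rangle(z)=\int_0^1\Hess u(\dot\gamma_t,\dot\gamma_t)\,dt.
\end{equation}
(The cited formulas are integrated against arbitrary bounded densities of bounded support, so they hold almost everywhere.) The segment inequality (\cite{Deng}, Theorem 3.22) and doubling give, for $f\geq0$,
\begin{equation}\label{segment}
\int_Y\frac1{\m(B_r(x))}\int_{B_r(x)}\int_0^1f(\gamma_{xz}(t))\,dt\,d\m(z)\,d\m(x)\leq C(N)\int_Yf\,d\m.
\end{equation}

\paragraph{5} The heat kernel $p_t=p_t(y,\cdot)$ is a positive test function of integral $1$. For small $\epsilon>0$ it satisfies
\[
\frac{c\,e^{-d_y^2/((4-\epsilon)t)}}{\m(B_{\sqrt t}(y))}\leq p_t,\qquad
p_t+\sqrt t\,|\nabla p_t|+t|\partial_tp_t|\leq\frac{C\,e^{-d_y^2/((4+\epsilon)t)}}{\m(B_{\sqrt t}(y))},
\]
and it is continuous under pointed measured Gromov--Hausdorff convergence (\cite{JLZ},\cite{AHT},\cite{BGHZ}).

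\paragraph{6} The measure-preserving isometries of $Y$ form a Lie group (\cite{GS},\cite{So}). The quotient of $Y$ by a compact subgroup, or by a discrete subgroup acting freely, is $\RCD(0,N)$ \cite{GKMS}.

A connected nilpotent Lie group has a unique maximal compact subgroup. It is a central torus, and the quotient by it is simply connected. A simply connected nilpotent Lie group of dimension $j$ is either $\R^j$ or has volume growth of degree at least $j+1$ \cite{Gu}.

\paragraph{7} By the Margulis lemma of \cite{DSZZ} and scaling, the image of $\pi_1(B_i(y))$ in $\pi_1(Y)$ has a subgroup $H_i$ of index at most $C(N)$ that is nilpotent of step at most $N$. Fix a nonprincipal ultrafilter on $\mathbb N$. The elements lying in $H_i$ for almost all $i$ form a subgroup of $\pi_1(Y)$ with the same bounds on index and step.

\paragraph{8} For each $j$ there is $\epsilon>0$ with the following property. If, for some $r_0>0$, all balls of radius $r\leq r_0$ in a complete metric space are $\epsilon r$-close to $B_r(0)\subset\R^j$ in the Gromov--Hausdorff sense, then the space is a topological $j$-manifold. This is the Reifenberg theorem of \cite{CC}, Appendix 1.

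\paragraph{9} Suppose that a blow-down of $Y$ has essential dimension $N$. Then $\dim Y=N$, the measure $\m$ is a multiple of $\mathcal H^N$ \cite{BGHZ}, and $Y$ has Euclidean volume growth \cite{DG2}. Hence every blow-down is an $N$-dimensional metric cone with vertex at the base point \cite{DG1}.

If some blow-down is $\R^N$, then $Y=\R^N$ by volume rigidity \cite{DG2}. If some blow-down is a half-space, then so is $Y$. Indeed, noncollapsed limits of spaces without boundary have no boundary \cite{BNS}, so some point of $Y$ has a half-space as a tangent cone. The Bishop--Gromov ratio at that point is then constantly $1/2$, and $Y$ is a cone there by \cite{DG1}.

\section{Proofs}

We prove Theorem \ref{bound} first, then Theorem \ref{gap}, and finally Theorem \ref{betti}.

Let $G$ be a closed group of measure-preserving isometries of an $\RCD(0,N)$ space $(Y,y)$, nilpotent of step at most $N$. Write $|\cdot|$ or $dg$ for its Haar measure, $G_0$ for its identity component, and $\pi:(Y,y)\to(W,o)$ for the projection to $W=Y/G$. For $\psi\in C_c(Y)$ put $\bar\psi(\pi x)=\int_G\psi(gx)\,dg$. Since $G$ is unimodular, there is a unique measure $\m_W$ with $\int_Y\psi\,d\m=\int_W\bar\psi\,d\m_W$.

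We call $\A=(Y,y,G)$ an \emph{action} if $W$ is a noncompact $\RCD(0,N)$ space. Put
\[
V_Y(r)=\m(B_r(y)),\qquad V_W(r)=\m_W(B_r(o)),\qquad\omega(\A)=\limsup_{r\to\infty}\frac{\log|G(r)|}{\log r}.
\]
A packing argument gives $|G(2r)|\leq C(N)|G(r)|$. The definition of $\m_W$ gives $V_Y(r)\leq|G(2r)|V_W(r)$ and $|G(r)|V_W(r)\leq V_Y(2r)$ (cf.\ \cite{And},\cite{Ye2}). So, with constants depending only on $N$,
\begin{equation}\label{product}
V_Y(r)\asymp|G(r)|\,V_W(r).
\end{equation}

We identify measures that differ by a constant factor, and we normalize $V_Y(1)=V_W(1)=1$ when taking limits. The actions then form a compact metrizable space $\mathcal M$ under equivariant measured Gromov--Hausdorff convergence, and $W$ depends continuously on $\A$. This follows from \cite{FY} and the stability of the $\RCD$ condition: by doubling and (\ref{product}), the Haar measures subconverge to a Haar measure of the limit group, so the identity defining $\m_W$ passes to the limit.

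Dividing distances by $e^\tau$ defines a continuous flow $\Phi_\tau$ on $\mathcal M$. The limit points of $\Phi_\tau\A$ as $\tau\to\infty$ are the \emph{blow-downs} of $\A$. They form a compact invariant set $\Omega(\A)$.

We identify functions on $W$ with invariant functions on $Y$. Since $\pi$ is a submetry, this preserves $|\nabla f|$ for locally Lipschitz $f$. By density and averaging, it identifies $W^{1,2}_{loc}(W)$ with the invariant part of $W^{1,2}_{loc}(Y)$. A partition of unity gives a locally Lipschitz $\chi_0\geq0$ on $Y$ with $\bar\chi_0=1$, on whose support $\pi$ is proper. Thus every $\varphi\in\Lip_c(W)$ equals $\bar\psi$ for $\psi=\chi_0\varphi$. For an invariant vector field $E$ we have
\begin{equation}\label{descent}
\int_Y\langle E,\nabla\psi\rangle\,d\m=\int_W\langle E,\nabla\bar\psi\rangle\,d\m_W.
\end{equation}
So the two Laplacians agree on invariant functions, and weak differential inequalities between invariant quantities descend from $Y$ to $W$.

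\begin{lemma}\label{orbits}
Let $\A=(Y,y,G)$ be an action and let $T$ be the maximal torus of $G_0$.

(1) If $T$ is trivial, then $G_0$ acts freely and $\dim G=\dim Y-\dim W$.

(2) If $T$ is nontrivial, then the image of $G$ in the isometry group of $Y/T$ defines an action $\A/T$ with $\omega(\A/T)=\omega(\A)$ and $\dim(Y/T)<\dim Y$.
\end{lemma}

\begin{proof}
Let $n=\dim Y$ and $m=\dim W$. At almost every $x$, each equivariant tangent cone has the form $(\R^n,0,H)$ with $\R^n/H=\R^m$. A coordinate of the submetry $\R^n\to\R^m$ is $1$-Lipschitz and grows with unit speed along a lifted line, so it is affine. Hence $H\cdot0$ is a linear subspace of dimension $n-m$, and every tangent cone of $Gx$ at $x$ is $\R^{n-m}$. The orbit is homogeneous, so the Reifenberg theorem gives $\dim Gx=n-m$.

Isotropy groups are compact, so (1) follows. For (2), apply the same dimension formula to $T$, whose orbits have positive dimension on a nonempty open set. The exponents agree because $G(r)\subset G(r)T\subset G(r+\operatorname{diam}Ty)$.
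\end{proof}

The next lemma says that the derivative of $\log\theta_Y$ along $\nabla u$ is $\Delta u-\tr\Hess u$. It is a variant of the integration by parts formula of \cite{BGHZ}, Theorem 1.4, and it requires no bound on the density.

\begin{lemma}\label{density}
Let $u$ be locally a test function on an $\RCD(0,N)$ space $Y$, let $\psi\in\Lip_c(Y)$, and let $\chi\in C^1(\R)$ with $\chi,\chi'$ bounded. Then
\[
-\int\chi(\log\theta_Y)\Div(\psi\nabla u)\,d\m=\int\psi\,\chi'(\log\theta_Y)(\Delta u-\tr\Hess u)\,d\m.
\]
\end{lemma}

\begin{proof}
We may assume that $u$ has compact support. Let $\eta(s)=(1-s)_+^2$. Below, $\eta$ and $\eta'$ are evaluated at $d(x,z)^2/r^2$. The function $v_r(x)=\int\eta\,d\m(z)$ is locally Lipschitz and comparable to $\m(B_r(x))$. Moreover $r^{-n}v_r\to c_n\theta_Y$ almost everywhere, where $n=\dim Y$ and $c_n>0$.

Differentiate $v_r$, add the identity $\int\Div_z(\eta\nabla u)\,d\m(z)=0$, and use (\ref{second}). This gives
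\begin{equation}\label{logv}
\langle\nabla u,\nabla\log v_r\rangle(x)=\frac1{v_r(x)}\int\eta\,\Delta u(z)\,d\m(z)-\mathcal T_r(\Hess u)(x),
\end{equation}
where, for a symmetric tensor $S$,
\[
\mathcal T_rS(x)=\frac{-2}{r^2v_r(x)}\int\eta'\int_0^1S(\dot\gamma_t,\dot\gamma_t)\,dt\,d\m(z).
\]
By (\ref{segment}), $\|\mathcal T_rS\|_{L^1}\leq C(N)\|S\|_{L^1}$.

We claim that $\mathcal T_rS\to\tr S$ in $L^1$ as $r\to0$. By density it suffices to take $S=\varphi\,da\otimes da$, with $\varphi\in\Lip_c(Y)$ and $a$ a test function. For $d(x,z)<r$, the derivative $(a\circ\gamma)'$ is $O(r)$ and differs from $a(z)-a(x)$ by at most $r^2\int_0^1|\Hess a|(\gamma_t)\,dt$. Therefore
\[
\Big|\int_0^1S(\dot\gamma_t,\dot\gamma_t)\,dt-\varphi(x)(a(z)-a(x))^2\Big|\leq Cr^3\Big(1+\int_0^1|\Hess a|(\gamma_t)\,dt\Big).
\]
Only $x$ in a bounded set matter, so by (\ref{segment}) this error contributes $O(r)$ to $\mathcal T_rS$ in $L^1$. The contribution of the main term is bounded. It converges almost everywhere to $\varphi|\nabla a|^2$, because the blow-ups of $a$ are linear and
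\[
-2\int_{\R^n}\eta'(|z|^2)\,z_1^2\,dz=\int_{\R^n}\eta(|z|^2)\,dz.
\]
This proves the claim.

Thus (\ref{logv}) converges in $L^1$ to $\Delta u-\tr\Hess u$. Now integrate the locally Lipschitz function $\chi\big(\log(v_r/(c_nr^n))\big)$ by parts against $\psi\nabla u$, and let $r\to0$.
\end{proof}

The following inequality is the main estimate of the paper.

\begin{prop}\label{key}
Every action $\A$ has a blow-down $(Y,y,G)$ for which the limits
\[
q=\lim_{r\to\infty}\frac{\log|G(r)|}{\log r},\qquad v=\lim_{r\to\infty}\frac{\log V_W(r)}{\log r}
\]
exist, $q\geq\omega(\A)$, and, with $n=\dim Y$, $m=\dim W$ and $j=n-m$,
\begin{equation}\label{main}
m+\frac{(q-j)^2}{j}+\frac{(v+q-n)^2}{N-n}\leq v.
\end{equation}
\end{prop}

We call such a blow-down \emph{typical}.

\begin{proof}
\emph{Step 1. Choice of the blow-down.} The functions $f_Y=\log\frac{V_Y(e)}{V_Y(1)}$ and $f_W=\log\frac{V_W(e)}{V_W(1)}$ are continuous on $\mathcal M$. Their integrals along a trajectory over $0\leq\tau\leq L$ are $\log V_Y(e^L)+O(1)$ and $\log V_W(e^L)+O(1)$. By (\ref{product}), a suitable limit of time averages along $\Phi_\tau\A$ is an invariant probability measure on $\Omega(\A)$ for which $f_Y-f_W$ has mean $\omega(\A)$. Choose an ergodic component $\mathbb P$ for which this mean is at least $\omega(\A)$. The functions $\dim Y$ and $\dim W$ are Borel and invariant, so they equal constants $n$ and $m$ almost surely.

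For an action with these dimensions, let $\mu_t=p_t\,\m_W$, where $p_t=p_t(o,\cdot)$ is the heat kernel of $W$. The density $\theta_Y$ is invariant. So
\[
\lambda_Y(\cdot,t)=\log\theta_Y-\log\frac{V_Y(\sqrt t)}{t^{n/2}},\qquad
\lambda_W(\cdot,t)=\log\theta_W-\log\frac{V_W(\sqrt t)}{t^{m/2}}
\]
are functions on $W$, finite almost everywhere. For $M\in\mathbb N_+$ put
\[
E_M(t)=\int\min\Big\{1,\frac{|\lambda_Y(\cdot,t)|+|\lambda_W(\cdot,t)|}{M}\Big\}\,d\mu_t.
\]
The value of $E_M(e^{2\tau})$ at an action $\mathcal B$ is the value of $E_M(1)$ at $\Phi_\tau\mathcal B$. Also $E_M(1)$ is a Borel function of the action. Indeed, replacing the densities by the volume ratios at radius $r$ gives continuous functions, which converge to $E_M(1)$ as $r\to0$. By dominated convergence, $\epsilon_M:=\int E_M(1)\,d\mathbb P\to0$ as $M\to\infty$.

By Birkhoff's theorem we can fix a blow-down $(Y,y,G)$ for which $q$ and $v$ exist, $q\geq\omega(\A)$, and
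\begin{equation}\label{tight}
\lim_{L\to\infty}\frac1L\int_0^LE_M(e^{2\tau})\,d\tau=\epsilon_M\qquad\text{for every }M.
\end{equation}
From now on $t=e^{2\tau}$, and $\langle f\rangle_L=\frac1L\int_0^L\int f\,d\mu_t\,d\tau$.

\emph{Step 2. The Bochner inequality along the heat flow.} The function $h=-\log p_t$ is locally a test function on both $W$ and $Y$. Put
\[
w=2t\Delta h,\qquad a_W=2t\tr\Hess_Wh,\qquad a_Y=2t\tr\Hess_Yh.
\]
Gradients of invariant functions span a submodule of rank $m$ of the tangent module of $Y$. On it $\Hess_Yh$ agrees with $\Hess_Wh$, because the Hessian evaluated on gradients is given by iterated products $\langle\nabla\cdot,\nabla\cdot\rangle$. Split the trace along this submodule and its orthogonal complement, which has rank $j$. The right side of (\ref{bochner}) for $h$ on $Y$ is then at least $\Theta/(4t^2)$, where
\[
\Theta=\frac{a_W^2}{m}+\frac{(a_Y-a_W)^2}{j}+\frac{(w-a_Y)^2}{N-n}.
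\]
Since $\partial_th=\Delta h-|\nabla h|^2$, we have weakly on $W$
\begin{equation}\label{fisher}
(\partial_t-\Delta)(p_t|\nabla h|^2)=-p_t\big(\Delta|\nabla h|^2-2\langle\nabla h,\nabla\Delta h\rangle\big)\leq-\frac{p_t\Theta}{2t^2}.
\end{equation}

Let $J(\tau)=2t\int|\nabla h|^2d\mu_t=\int w\,d\mu_t$. The Gaussian bounds show that $J$ is bounded and that $\int h\,d\mu_t=\log V_W(e^\tau)+O(1)$. Since $\frac d{d\tau}\int h\,d\mu_t=J$, we get
\begin{equation}\label{meanw}
\langle w\rangle_L\to v.
\end{equation}
Now integrate (\ref{fisher}) against the cutoff functions of Section 2. The cutoff errors tend to zero by the Gaussian bounds. We obtain $J'\leq2J-2\int\Theta\,d\mu_t$ in integrated form, and hence
\begin{equation}\label{meantheta}
\limsup_{L\to\infty}\langle\Theta\rangle_L\leq v.
\end{equation}
In particular $\langle w^2+a_W^2+a_Y^2\rangle_L$ stays bounded as $L\to\infty$.

\emph{Step 3. The means of the traces.} Let $c_Y(\tau)=\log V_Y(e^\tau)-n\tau$. It is Lipschitz by the Bishop--Gromov inequality, and $\langle c_Y'\rangle_L\to v+q-n$ by (\ref{product}). Choose a bounded $\chi\in C^1(\R)$ with $0\leq\chi'\leq1$ and $\chi'=1$ on $[-M,M]$.

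We have $\partial_tp_t=-\Div(p_t\nabla h)$. Apply Lemma \ref{density} on $Y$ with $u=h$, and descend to $W$ by (\ref{descent}), taking $\bar\psi$ to be $p_t$ times a cutoff function. After removing the cutoff we get, for almost every $\tau$,
\[
\frac d{d\tau}\int\chi(\lambda_Y)\,d\mu_t=\int\chi'(\lambda_Y)\,(w-a_Y-c_Y')\,d\mu_t.
\]
The function being differentiated is bounded and locally Lipschitz in $\tau$. So the mean of the right side over $[0,L]$ tends to $0$. Since $1-\chi'(\lambda_Y)$ vanishes where $|\lambda_Y|\leq M$, the Cauchy--Schwarz inequality and (\ref{tight}) give
\[
\limsup_{L\to\infty}|\langle w-a_Y-c_Y'\rangle_L|\leq C\epsilon_M^{1/2},
\]
with $C$ independent of $M$. Thus $\langle w-a_Y\rangle_L\to v+q-n$. The same argument on $W$ gives $\langle w-a_W\rangle_L\to v-m$. Together with (\ref{meanw}), this yields
\[
\langle a_W\rangle_L\to m,\qquad\langle a_Y-a_W\rangle_L\to j-q.
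\]
Now (\ref{main}) follows from (\ref{meantheta}) and Jensen's inequality.
\end{proof}

Inequality (\ref{main}) will give (\ref{ellipse}) with $\beta=v-1$. The restriction $\beta\geq1$ comes from the next two lemmas. The first is a form of the classical capacity estimate.

\begin{lemma}\label{flux}
Let $(W,o)$ be an $\RCD(0,N)$ space. Suppose that $f\in W^{1,2}_{loc}(B_R(o))$, $0\leq f\leq M$, and $\Delta f\geq\sigma\geq0$ weakly. Then for $0<r<R$,
\[
\int_{B_r(o)}\sigma\,d\m_W\cdot\sum_{r\leq2^i\leq R/4}\frac{4^i}{V_W(2^i)}\leq C(N)M.
\]
\end{lemma}

\begin{proof}
Let $\psi\in\Lip_c(B_R(o))$ equal $1$ on $B_r(o)$. The function $\varphi=(2M\psi+f-M)_+$ has compact support and is at least $M$ on $B_r(o)$. Testing with it gives
\[
M\int_{B_r(o)}\sigma\leq\int_{\{\varphi>0\}}\big(-2M\langle\nabla f,\nabla\psi\rangle-|\nabla f|^2\big)\leq M^2\int|\nabla\psi|^2.
\]
Take $\psi$ radial and piecewise linear, dropping on $[2^i,2^{i+1}]$ by an amount proportional to $4^i/V_W(2^i)$, and use doubling.
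\end{proof}

In the next lemma, the splitting in case (b) is contained in \cite{CMS}, Theorem 3.5, and case (a) with $k=1$ is essentially the half-plane rigidity of \cite{NPZ1}. We give a direct proof of both cases.

\begin{lemma}\label{one}
Let $G\cong\R^k$ be a closed group of measure-preserving isometries of an $\RCD(0,N)$ space $Y$. Suppose that $\dim Y=k+1$ and that $W=Y/G$ is noncompact. Then $W$ is a line or a half-line. Suppose moreover that
\[
\text{(a) } V_W(r)=O(r^{2-\epsilon})\text{ as }r\to\infty\text{ for some }\epsilon>0,\quad\text{or}\quad\text{(b) } k\geq N-2.
\]
Then $Y\cong\R^k\times W$, and $G$ is the translation group of the first factor.
\end{lemma}

\begin{proof}
The space $W=(Y/\Z^k)/T^k$ is $\RCD(0,N)$, and $\dim W=1$ by Lemma \ref{orbits}. Denote the projection by $\rho:Y\to W\subset\R$.

The map $U_0(x)=-\int_Gg\,\chi_0(gx)\,dg\in\R^k$ is locally Lipschitz and satisfies $U_0(gx)=U_0(x)+g$. So $\langle\nabla U_0,\nabla\rho\rangle$ is a locally bounded function of $\rho$. Subtracting its primitive from $U_0$, we obtain $U$ with
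\[
U(gx)=U(x)+g,\qquad\langle\nabla U,\nabla\rho\rangle=0.
\]
By (\ref{descent}), $U$ is harmonic. The matrix $Q=(\langle\nabla U^a,\nabla U^b\rangle)$ is invariant and locally Sobolev. Hence it is a function of $\rho$, continuous in the interior of $W$. Fix a unit vector $\xi\in\R^k$ and put $u=\xi\cdot U$ and $F=|\nabla u|^2=\xi\cdot Q\xi$.

We first show that for $x$ over the interior of $W$, with $Q$ and $F$ evaluated at $x$,
\begin{equation}\label{move}
d\big(x,(tQ\xi)x\big)\leq|t|\sqrt F\qquad(t\in\R).
\end{equation}
Take a compactly supported $1$-Lipschitz function, and let $\psi$ be its convolution over $G$ with a smooth mollifier. The functions $\psi_\zeta(x)=\int_Ge^{-i\zeta\cdot g}\psi(gx)\,dg$ have local Lipschitz norms that decay rapidly in $\zeta$. Each is the product of $e^{i\zeta\cdot U}$ and a function of $\rho$. So $\langle\nabla\psi_\zeta,\nabla u\rangle=i(\zeta\cdot Q\xi)\psi_\zeta$. By Fourier inversion, $\langle\nabla\psi,\nabla u\rangle$ is the derivative of $\psi$ along the action in the direction $Q\xi$. This derivative is thus bounded by $\sqrt F$ almost everywhere, and by continuity everywhere over the interior of $W$. Integrating along the orbit, and letting $\psi$ approximate $d_x$ up to a constant, gives (\ref{move}).

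Let $R\geq1$ and $x\in B_R(y)$. By (\ref{move}), $G(3R)$ contains a segment of Euclidean length at least $R\sqrt{F(x)}$. Also $G(R)$ contains a Euclidean ball of radius $cR$. So $|G(4R)|\geq cR^k\sqrt{1+F(x)}$. Put $M(R)=1+\sup_{B_R(o)}F$. Then (\ref{product}) gives
\begin{equation}\label{trade}
V_W(R)\sqrt{M(R)}\leq CR^{N-k}.
\end{equation}

Since $\nabla F=2\Hess u(\nabla u)$ is orthogonal to $\nabla u$, we have $2F|\Hess u|^2\geq|\nabla F|^2$. By (\ref{bochner}) and the chain rule,
\[
\Delta\log(1+F)\geq\frac{|\nabla F|^2}{(1+F)^3}.
\]
Suppose that $F$ is not constant. Then Lemma \ref{flux} gives, for some fixed $r$,
\[
\log M(R)\geq c\sum_{r\leq2^i\leq R/4}\frac{4^i}{V_W(2^i)}.
\]
In case (a) this yields $\log M(R)\geq cR^\epsilon$ for large $R$, contradicting (\ref{trade}). In case (b), (\ref{trade}) gives $V_W(R)\leq CR^2$, so $M(R)\geq R^c$ for large $R$. Then (\ref{trade}) shows that (a) holds, and we have a contradiction again.

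Hence $Q$ is constant. It is positive definite, as no $\xi\cdot U$ is constant. So $Y\cong\R^k\times Z$, and up to a linear map $U$ is the first projection. The function $\rho$ depends only on the $Z$ variable, and $(U,\rho)$ is injective. Thus $G$ acts trivially on $Z$, and $Z=W$.
\end{proof}

\begin{lemma}\label{numbers}
(1) If $1\leq k<N-1$, $s>0$, $\max\{s,\beta\}\geq1$ and (\ref{ellipse}) holds, then $k+s\leq\delta_k(N)$.

(2) $\delta_k(N)$ is nondecreasing in $k$.

(3) $\delta(N)=\delta_{\lceil N\rceil-3}(N)$ for $N\geq3$.
\end{lemma}

\begin{proof}
With $\alpha=N-1-k$, inequality (\ref{ellipse}) reads
\[
s+s^2/k+(\beta+s-\alpha/2)^2/\alpha\leq\alpha/4.
\]
On this convex set, $s$ is largest at the point $(s_*,\beta_*)$ given by $s_*+s_*^2/k=\alpha/4$, $s_*>0$ and $\beta_*=\alpha/2-s_*\geq s_*$.

(1) If $s\geq1$, replace $(s,\beta)$ by $(s_*,\beta_*)$. So we may assume $\beta\geq1$. Then $\alpha>1$, and the definition of $\delta_k(N)$ applies.

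(2) Let $s=\delta_k(N)-k$, attained at $\beta\geq1$. If $s\leq1$, then $\delta_k(N)\leq k+1\leq\delta_{k+1}(N)$. If $s>1$, then $\alpha>4$ and $\beta+s\leq\alpha$. Hence $\frac{(\beta+s-1)^2}{\alpha-1}\leq\frac{(\beta+s)^2}{\alpha}$, and $(s-1,\beta)$ satisfies (\ref{ellipse}) for $k+1$.

(3) The case $N=3$ is clear. For $N>3$ we have $1<\alpha\leq2$, so $\beta_*<1$. By convexity, the maximum over $\beta\geq1$ is attained at $\beta=1$. This gives (\ref{kasner}).
\end{proof}

\begin{prop}\label{growth}
(1) If $(Y,y,G)$ is a typical blow-down and $G_0$ contains no nontrivial torus, then $q\leq\delta_{\dim G}(N)$.

(2) Every action $\A=(Y,y,G)$ satisfies $\omega(\A)\leq\delta_{\dim Y-1}(N)$.
\end{prop}

\begin{proof}
(1) By Lemma \ref{orbits}, $\dim G=j$. Put $s=q-j$ and $\beta=v-1$. We may assume $s>0$. Then (\ref{main}) gives $j\geq1$ and $v\geq m$. It also gives $n<N$, because $v+q-n=v-m+s>0$. By the Cauchy--Schwarz inequality,
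\[
(m-1)+\frac{(v+q-n)^2}{N-n}\geq\frac{(\beta+s)^2}{N-1-j}.
\]
So (\ref{ellipse}) holds with $k=j$. By Lemma \ref{numbers} (1), it remains to exclude the case $s<1$, $v<2$.

In that case $m=1$. Since $q<j+1$, the group $G_0$ is $\R^j$. By Lemma \ref{one}, $Y/G_0$ is a line or a half-line. The group $G$ acts on it with noncompact quotient, hence through a group of order at most $2$. Isotropy groups in $G$ are compact, so $G/G_0$ is finite. Therefore the volume growth exponent of $Y/G_0$ is also $v<2$. Lemma \ref{one} (a) now gives $q=j$, a contradiction.

(2) We use induction on $\dim Y$. Let $\mathcal B$ be a typical blow-down of $\A$. Its space has dimension at most $\dim Y$, and $\omega(\mathcal B)\geq\omega(\A)$. If its maximal torus $T$ is trivial, apply (1), noting that its group has dimension at most $\dim Y-1$. Otherwise apply the induction hypothesis to $\mathcal B/T$; by Lemma \ref{orbits} this case cannot occur when $\dim Y=1$. In both cases we conclude by Lemma \ref{numbers} (2).
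\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $\Gamma'\subset\Gamma$ be a subgroup of finite index, nilpotent of step at most $N$. Then $\tilde X/\Gamma'$ is a finite cover of $X$, so $(\tilde X,\tilde x,\Gamma')$ is an action. By doubling, $\#\Gamma'(r)\asymp\#\Gamma(r)$ for $r\geq1$. Now apply Proposition \ref{growth} (2). Examples with equality are given in the Appendix.
\end{proof}

The next proposition takes us from the blow-downs back to the original space.

\begin{prop}\label{split}
Let $(Y,y,G)$ be an action with $G=\Z^k$ and $k\geq\max\{1,N-2\}$. Put $\ell(g)=d(y,gy)$, and suppose that $\ell(2g)/\ell(g)\to2$ as $g\to\infty$. Then $Y\cong\R^k\times Z$, and $G$ acts on the first factor as a lattice of translations.
\end{prop}

\begin{proof}
\emph{Step 1. Volume growth of $W$.} Extend $\ell$ to $\R^k$ by taking integer parts of the coordinates. After adding a constant it is subadditive, and still $\ell(2z)/\ell(z)\to2$ as $z\to\infty$. Hence $\ell(z)\geq c_\epsilon|z|^{1-\epsilon}$ for every $\epsilon\in(0,1)$, and $\ell(z/2)\leq\frac23\ell(z)$ outside a bounded set. Expand $t\in[0,1]$ in base $2$, stopping when $2^{-i}z$ enters that set. This gives
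\begin{equation}\label{convex}
\ell(tz)\leq2\ell(z)+C\qquad(0\leq t\leq1).
\end{equation}

For large $R$ put $a(R)=R^{-1}\max\{|g|:g\in G(R)\}$. Then $c\leq a(R)\leq C_\epsilon R^\epsilon$ for every $\epsilon>0$. Let $g$ attain the maximum. By (\ref{convex}), $G(CR)$ contains all lattice points within distance $R$ of the segment $[0,g]$. So $\#G(CR)\geq cR^ka(R)$, and by (\ref{product})
\begin{equation}\label{quadratic}
V_W(R)\leq CR^{N-k}/a(R)\leq CR^2/a(R).
\end{equation}
The sums $S_I=\sum_{i_0\leq i\leq I}a(2^i)$ tend to infinity subexponentially. So $S_{I+5}/S_I\to1$ along a subsequence. From now on $R=2^{I+3}\to\infty$ along this subsequence. Then $a(4R)=o(S_I)$.

\emph{Step 2. Equivariant harmonic functions.} Fix a unit vector $\xi\in\R^k$ and let $\eta=(2R-d_y)_+$. On $\pi^{-1}(B_R(o))$ define
\[
f_R(x)=-\frac{\sum_g(\xi\cdot g)\,\eta(gx)}{\sum_g\eta(gx)}.
\]
Then $f_R(gx)=f_R(x)+\xi\cdot g$. For $x\in B_R(y)$ only elements of $G(3R)$ contribute, and the denominator is at least $\frac R2\#G(R/2)$. So $|\nabla f_R|\leq Ca(4R)$.

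Minimize $\int_{B_R(o)}|\nabla(f_R+\varphi)|^2d\m_W$ over $\varphi\in W^{1,2}_0(B_R(o))$. This gives a harmonic function $u_R$ with the same equivariance. The function $|\nabla u_R|^2$ is subharmonic on $B_R(o)$, so the mean value inequality gives
\begin{equation}\label{gradient}
|\nabla u_R|\leq Ca(4R)\quad\text{on }B_{R/2}(o).
\end{equation}
Let $\mathcal P$ be the finite-dimensional space of harmonic functions on $W$ with vanishing Hessian. Their gradients have constant length. Subtracting an element of $\mathcal P$, we arrange that $u_R(y)=0$ and that $\nabla u_R$ is orthogonal to $\nabla\mathcal P$ in $L^2(B_1(o))$. This preserves (\ref{gradient}), with a larger $C$.

\emph{Step 3. Passing to the limit.} Put $\phi_R=(1+|\nabla u_R|^2)^{1/2}$. Since $|\nabla\phi_R|\leq|\Hess u_R|_{\mathrm{op}}$, inequality (\ref{kato}) gives
\[
\Delta\phi_R\geq\frac{|\nabla\phi_R|^2}{(N-1)\phi_R}=\frac4{N-1}\big|\nabla\sqrt{\phi_R}\big|^2.
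\]
Apply Lemma \ref{flux} on $B_{R/2}(o)$, using (\ref{quadratic}) and (\ref{gradient}). For each fixed $r$,
\[
\int_{B_r(o)}\big|\nabla\sqrt{\phi_R}\big|^2d\m_W\leq\frac{Ca(4R)}{S_I-C_r}\longrightarrow0.
\]
By the Poincar\'e inequality there are constants $c_R\geq1$ with $\sqrt{\phi_R}-c_R\to0$ in $L^2_{loc}(W)$. By the mean value inequality, $\phi_R/c_R^2$ is locally uniformly bounded. So a subsequence of $u_R/c_R^2$ converges to a harmonic function on $Y$, locally uniformly and, by Caccioppoli's inequality, in $W^{1,2}_{loc}$.

If $c_R\to\infty$, the limit is invariant and its gradient has length $1$. By (\ref{bochner}) it belongs to $\mathcal P$, contradicting the orthogonality. So we may assume that $c_R$ converges. Then $u_R$ converges to a harmonic function $u_\xi$ with $|\nabla u_\xi|$ constant and $u_\xi(gx)=u_\xi(x)+\xi\cdot g$. Its Hessian vanishes by (\ref{bochner}).

Let $\xi$ run through a basis. The gradients of the resulting functions have a constant Gram matrix, which is nonsingular by equivariance. This gives the splitting.
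\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
If $N<3$, then $X$ is also $\RCD(0,3)$ and $\delta(N)=\delta(3)$. Until the last paragraph we may therefore assume $N\geq3$. Put $\kappa=\lceil N\rceil-2$. Then
\[
\kappa-1\leq\delta_{\kappa-1}(N)=\delta(N)<\nu,\qquad\delta_\kappa(N)=\kappa.
\]
Let $\A=(\tilde X,\tilde x,\Gamma')$, with $\Gamma'$ as in the proof of Theorem \ref{bound}. By (\ref{uniform}) and (\ref{product}), every blow-down $(Y,y,G)$ of $\A$ satisfies
\begin{equation}\label{limitgrowth}
|G(R)|\geq c\,(R/r)^\nu|G(r)|\qquad\text{for all }R\geq r>0.
\end{equation}
In particular it has $\omega\geq\nu$.

\begin{claim}\label{claim}
Either $\tilde X$ is a Euclidean space or half-space, or every blow-down has the following property:
\[
\text{$Gy$ is isometric to $\R^\kappa$, and $G$ acts on it by translations.}\tag{$*$}
\]
\end{claim}

Case 1. Every blow-down has $\dim Y\leq\kappa+1$. By Proposition \ref{growth} (2) and Lemma \ref{orbits} (2), every blow-down then has $\dim Y=\kappa+1$, and its group contains no nontrivial torus. Let $\mathcal S\subset\Omega(\A)$ consist of the blow-downs with $\dim G=\kappa$, or equivalently $\dim W=1$. This set is invariant. It is closed by the semicontinuity of $\dim W$, and nonempty by Proposition \ref{growth} (1).

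A member of $\mathcal S$ has $\omega\leq\delta_\kappa(N)=\kappa$, so $G_0=\R^\kappa$. By Lemma \ref{one} (b), $Y=\R^\kappa\times I$, where $I$ is a line or a half-line and $G_0$ is the translation group of $\R^\kappa$. The group $G$ normalizes $G_0$, so it preserves this product. Its linear parts on $\R^\kappa$ are orthogonal, and they are unipotent because $G$ is nilpotent. Hence they are trivial. So either $G=G_0$, or $I=\R$ and $G$ is generated by $G_0$ and a reflection of $I$. Thus $(*)$ holds whenever $(W,o)$ is $(\R,0)$ or $([0,\infty),0)$.

If some member of $\mathcal S$ has a half-line as quotient, let $\mathcal S_0$ be the set of members with $(W,o)=([0,\infty),0)$; it contains the blow-downs of that member. Otherwise let $\mathcal S_0=\mathcal S$. In both cases $\mathcal S_0$ is nonempty, compact and invariant, and its members satisfy $(*)$. We show that $\Omega(\A)=\mathcal S_0$ by a critical rescaling argument (cf.\ \cite{Pan}).

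Suppose not. Fix a distance on $\mathcal M$ and a small $\epsilon>0$. Choose $\tau_i\to\infty$ with $\operatorname{dist}(\Phi_{\tau_i}\A,\mathcal S_0)\to0$, and let $\tau_i'$ be the first later time at which this distance equals $\epsilon$. Since $\mathcal S_0$ is invariant, $\tau_i'-\tau_i\to\infty$. So a limit $\mathcal B=(Y,y,G)$ of $\Phi_{\tau_i'}\A$ satisfies
\[
\mathcal B\notin\mathcal S_0,\qquad\operatorname{dist}(\Phi_\tau\mathcal B,\mathcal S_0)\leq\epsilon\quad\text{for all }\tau\leq0.
\]
For small $\epsilon$, the Reifenberg theorem shows that the homogeneous space $Gy$ has dimension $\kappa$. Hence $\mathcal B\in\mathcal S\setminus\mathcal S_0$. This means that the members of $\mathcal S_0$ have quotient $([0,\infty),0)$, while $o$ is an interior point of the quotient of $\mathcal B$. As $\tau\to-\infty$, the quotient of $\Phi_\tau\mathcal B$ then tends to $(\R,0)$. For small $\epsilon$ this is a contradiction.

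Case 2. Some blow-down has dimension at least $\kappa+2$. Then $N=\kappa+2$, and paragraph 9 of Section 2 applies. Every blow-down is $\R^l\times C$, where $C$ is a cone without lines and $y$ lies over its unique vertex. So $Gy\subset\R^l$. Unless $\tilde X$ is a Euclidean space or half-space, $l\leq\kappa$.

The orbit $Gy$ is a closed smooth submanifold of $\R^l$, so $|G(r)|\asymp r^{\dim Gy}$ as $r\to0$. By (\ref{limitgrowth}), $\dim Gy\geq\nu>\kappa-1$. Hence $l=\kappa$ and $Gy=\R^\kappa$. The image of $G_0$ in $\mathrm{Isom}(\R^\kappa)$ is transitive. Its isotropy groups are compact, hence central, hence trivial. Its growth degree is then its dimension $\kappa$, so it is abelian. Its elements therefore have constant displacement, and so they are translations. As in Case 1, all of $G$ acts by translations. This proves Claim \ref{claim}.

\medskip
Suppose that $(*)$ holds for all blow-downs, and put $\ell(g)=d(\tilde x,g\tilde x)$ for $g\in\Gamma'$. Rescaling by $\ell(g)$ and passing to limits, we obtain:

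(i) $\ell(g^2)/\ell(g)\to2$ as $\ell(g)\to\infty$;

(ii) for each $\epsilon>0$, every $g$ with $\ell(g)$ large is a product $g_1g_2$ with $\ell(g_i)\leq(\frac12+\epsilon)\ell(g)$.

\noindent By iterating (ii), we see that $\Gamma'$ is finitely generated and that its word length is at most $C_\epsilon\ell^{1+\epsilon}$ for every $\epsilon>0$. Let $\Lambda\subset\Gamma'$ be torsion-free of finite index. If $\Lambda$ were not abelian, it would contain a nontrivial central commutator $z=[a,b]$. Then $z^{4^i}=[a^{2^i},b^{2^i}]$ gives $\ell(z^{4^i})\leq C2^i$, contradicting (i). So $\Lambda\cong\Z^k$.

The bound on word length gives $\#\Gamma(r)\leq C_\epsilon r^{k(1+\epsilon)}$. Hence $k\geq\nu>\kappa-1$, and so $k\geq\kappa\geq N-2$. By (i), Proposition \ref{split} applies to $\Lambda$.

Write $\tilde X=\R^l\times Z'$, where $Z'$ contains no line. We have shown that $\Lambda$, and therefore $\Gamma$, acts properly on $\R^l$. This is also true when $\tilde X$ is a Euclidean space or half-space. By Bieberbach's theorem, $\Gamma$ acts cocompactly on an invariant affine subspace $\R^k\subset\R^l$ and is virtually $\Z^k$. Then $\#\Gamma(r)\asymp r^k$, so $k\geq\nu$, and $k\geq N-2$ in all cases. Put $Z=\R^{l-k}\times Z'$. The group $\Gamma$ preserves $\tilde X=\R^k\times Z$, and $Z$ is noncompact because $X$ is. By the splitting theorem, applied with the original $N$, we have $N-k\geq1$ and $Z$ is $\RCD(0,N-k)$.
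\end{proof}

\begin{remark}\label{last}
Let $N\geq3$, and assume only that $\limsup\log\#\Gamma(r)/\log r>\delta(N)$. Then a typical blow-down still splits off $\R^\kappa$. If its dimension is at most $\kappa+1$, this follows as at the beginning of Case 1. Otherwise its orbit lies in its Euclidean factor $\R^l$, so $l\geq q>\kappa-1$. What is missing without (\ref{uniform}) is control of the other blow-downs, in particular the absence of tori in Case 1.
\end{remark}

\begin{proof}[Proof of Theorem \ref{betti}]
(1) Let $1\leq b\leq b_1(X)$ be an integer, and choose a homomorphism $\phi:\Gamma\to\R^b$ whose image spans $\R^b$. For large $r$, choose $g_1,\dots,g_b\in\Gamma(r)$ maximizing $|\det(\phi(g_1),\dots,\phi(g_b))|$. By Cramer's rule, the elements of $\phi(\Gamma(r))$ have coordinates in $[-1,1]$ in the basis $\phi(g_1),\dots,\phi(g_b)$. So for $L\in\mathbb N$ the sets
\[
g_1^{3a_1}\cdots g_b^{3a_b}\,\Gamma(r),\qquad a_i\in\{0,1,\dots,L\},
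\]
are disjoint. They lie in $\Gamma((3bL+1)r)$. Thus $\Gamma$ has uniform orbit growth of order $\geq b$. Since $\max\{1,N-2\}>\delta(N)$, Theorem \ref{gap} applies, and $k\geq b_1(X)$.

(2) The listed spaces have $b_1=[N]-1$. Conversely, let $b_1(X)=[N]-1$. By (1), $k=b_1(X)$ and $N-k<2$. So $Z$ is $\R$ or $[0,\infty)$, with measure $f^{N-[N]}\mathcal L^1$ and $f$ concave.

Restriction to the elements that act on $\R^k$ by translations embeds $\mathrm{Hom}(\Gamma,\R)$ in the space of linear forms on $\R^k$ fixed by the linear parts of $\Gamma$. As $b_1(X)=k$, these linear parts are trivial. The kernel of the action on $\R^k$ is finite and acts freely on $Z$, so it is trivial. Hence $\Gamma$ is a lattice in $\R^k$. If $Z=[0,\infty)$, then $\Gamma$ acts trivially on $Z$ and $X=Z\times T^k$. If $Z=\R$, then $f$ is constant and $X$ is an open flat $(k+1)$-manifold with fundamental group $\Z^k$. Its soul is therefore $T^k$.
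\end{proof}

\section{Appendix: Examples attaining the bounds}

The examples are warped products of the kind introduced in \cite{Nab} and \cite{BB}. Similar weighted metrics appear in \cite{NPZ2}.

\paragraph{1} Let $1\leq k<N-2$, and let $s>0$ and $\beta\geq1$ satisfy (\ref{ellipse}). Consider
\[
X=[1,\infty)\times T^k,\qquad g=dr^2+r^{-2s/k}g_{T^k},\qquad\m=r^{\beta+s}\,\mathrm{vol}_g.
\]
The $N$-Bakry--\'Emery tensor is diagonal. Its eigenvalues in the radial and torus directions are
\[
\frac1{r^2}\Big(\beta-\frac{s^2}k-\frac{(\beta+s)^2}{N-1-k}\Big)\geq0,\qquad\frac{s(\beta-1)}{kr^2}\geq0.
\]
The warping function decreases, so $r$ is concave along geodesics and the boundary is convex. Hence $X$ is $\RCD(0,N)$ \cite{Han2}. It has essential dimension $k+1$, and $\Gamma=\Z^k$.

Take the base point on the boundary, and let $\ell(z)$ be the displacement of $z\in\Z^k$. Travelling at height $R$ gives $\ell(z)\leq2R+R^{-s/k}|z|$. A loop of length $\ell$ stays in $\{r\leq1+\ell\}$, so $\ell(z)\geq(1+\ell(z))^{-s/k}|z|$. Thus $\ell(z)\asymp|z|^{k/(k+s)}$ and
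\[
\#\Gamma(R)\asymp R^{k+s}.
\]
The largest admissible $s$ gives the order $\delta_k(N)$. For $N-2\leq k\leq N-1$, the space $\R\times T^k$ gives $\delta_k(N)=k$. This proves that Theorems \ref{gap} and \ref{bound} are optimal.

If instead $1<\beta<N-1-k$ and $s$ is small, both eigenvalues are positive. By Bochner's formula $\tilde X$ then has no Euclidean factor, although $b_1(X)=k$.

\paragraph{2} Let $N\geq4$ be an integer, $k=N-3$ and $s=\delta(N)-k\in(0,1)$. On $\R^3\times T^k$ consider the smooth complete metric
\[
dr^2+r^2(1+r^2)^{(s-1)/2}g_{S^2}+(1+r^2)^{-s/k}g_{T^k}.
\]
Using (\ref{kasner}), its Ricci curvatures in the radial, torus and sphere directions are
\[
\frac{3-2s}{(1+r^2)^2},\qquad\frac{3s}{k(1+r^2)^2},\qquad\frac1{r^2}\Big((1+r^2)^{\frac{1-s}2}-\frac{1+\frac{3s-1}2r^2}{(1+r^2)^2}\Big).
\]
All three are positive; the last equals $3-2s$ at $r=0$. As above, $\#\Gamma(R)\asymp R^{\delta(N)}$. The growth exponents of the $N-1$ warping factors are $\frac{1+s}2,\frac{1+s}2,-\frac sk,\dots,-\frac sk$. Their sum is $1$, and (\ref{kasner}) says that the sum of their squares is $1$. So $\delta(N)$ is determined by the Kasner relations.

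\end{document}
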